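\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\BB{\mathcal{B}}
\newcommand\II{\mathcal{I}}
\newcommand\unit{\mathbf{1}}
\newcommand\apiv{\mathsf{p}}
\newcommand\orSN{\mathcal{SN}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\Bord}{Bord}
\DeclareMathOperator{\Bimod}{Bimod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A direct proof that twisted string nets form an oriented TQFT}
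\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ha\"ioun, Stewart and Sytilidis attach string net modules to a tensor ideal in a twisted pivotal category and a surface with a Morse foliation. For foliations given by Morse functions, they prove that these modules form an oriented categorified 2-TQFT, using a presentation of the bordism bicategory by generators and relations.

We give a short proof that needs no presentation. We define the modules for any vector field with finitely many singularities and write down the isomorphism between the modules of two such fields. It multiplies each color on the left and on the right by powers of the twisting object, and these isomorphisms compose because angles add. The proof covers all Morse foliations, a case which had been left open.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

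\section{Introduction}

The diagrams of Joyal and Street for monoidal categories \cite{JS} are read from bottom to top. Drawing them on a surface requires an upward direction, so the resulting string net modules depend on a framing or a foliation \cite{KST,GG}. A pivotal structure removes this dependence. It leads to the familiar modules of oriented surfaces \cite{LW,Kir} and to their admissible versions \cite{CGP,MSWY}.

Ha\"ioun, Stewart and Sytilidis \cite{HSS} showed that a \emph{twisted} pivotal structure is enough. This identifies the double dual with conjugation by an invertible object $\alpha$. Their nets live on a surface with a Morse foliation, and a strand colored by $\alpha^{\pm1}$ ends at each singular point. Their main theorem says that the choice of a Morse function is immaterial. To prove it, they compute the modules of three singular disks and construct maps for births, deaths and crossings of critical points. They then check these maps against the relations of a presentation of the bordism bicategory, derived from Cerf theory in \cite{Syt}.

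\subsection*{Results}

We reprove this theorem and extend it to arbitrary Morse foliations.

\begin{theoremA}[See Theorem \ref{thm:main}]
A tensor ideal $\II$ in an $\alpha$-twisted pivotal category $\BB$ determines a symmetric monoidal functor
\[
\orSN^\alpha_\II:\Bord^{\mathrm{or}}_{12\sim}\to\Bimod^{hop}.
\]
Its value on a bordism $\Sigma$ is canonically isomorphic to the twisted string net bimodule $\SN^\alpha_\II(\Sigma,F)$ of every Morse foliation $F$ on $\Sigma$.
\end{theoremA}

When $F$ comes from a Morse function this is \cite[Theorem 2]{HSS}. The general case answers the question in \cite[Remark 5.1]{HSS}.

Comparing two Morse functions requires a path between them, and independence of the path requires two-parameter families. Two vector fields can be compared in a single step, by the angle between them. The proof has three parts.
\begin{description}
\item[Strictification:] We arrange that $x^{**}=\alpha x\alpha^{-1}$ holds as an equality.
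\item[Vector fields:] We let edges run in any direction, with colors that are dualized at each half turn relative to a vector field. This gives the same modules as a transverse foliation.
\item[Recoloring:] Given two fields, we choose the angle between them continuously on each face of a net, after adding some circles colored by the unit. This assigns integers $l$ and $r$ to the two sides of each edge or vertex, and we replace its color $x$ by $\alpha^lx\alpha^{-r}$.
\end{description}
Recoloring is additive in the angle, and this one identity replaces the relations of the presentation.

We use the definitions of \cite{HSS} and none of its results. The outside inputs are the evaluation of progressive plane diagrams \cite{JS} and three standard tools of differential topology: general position, isotopy extension and fragmentation.

\subsection*{Earlier work}

The strictification adapts the construction by words that Ng and Schauenburg gave for pivotal categories \cite[Theorem 2.2]{NS}. Coloring a curve by iterated duals according to its winding is the usual planar calculus for rigid categories, see \cite[Section 4]{Sel}. Recording the difference of two vector fields by a 1-chain, here the jumps of the angle, is familiar from Turaev's Euler structures \cite{Tur}. Our proof of excision follows Walker \cite{Wal}, with the device of dragging an $\II$-colored strand from \cite{BH,RST,HSS}. A different approach to modular functors beyond the pivotal rigid setting, through cyclic algebras and for surfaces with boundary in each component, is developed by M\"uller and Woike \cite{MW}. We do not use it.

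\subsection*{Outline}

Section \ref{sec:strict} recalls the definitions and strictifies them. Section \ref{sec:nets} sets up nets for a vector field, compares them with foliated nets and proves excision. Section \ref{sec:change} contains the main construction, the change of vector field. Section \ref{sec:TQFT} assembles the TQFT.

\section{Twisted pivotal categories and their string nets}\label{sec:strict}

Throughout, $\BB$ is a small rigid $\Bbbk$-linear monoidal category. We write tensor products by juxtaposition and let an object stand for its identity. The dualities are $\ev_x:x^*x\to\unit$ and $\coev_x:\unit\to xx^*$. We fix a tensor ideal $\II$, that is, a full subcategory closed under retracts and under tensoring on either side. It is closed under both duals; for instance $x^*$ is a retract of $x^*xx^*$.

\begin{definition}[{\cite[Definitions 3.1 and 3.2]{HSS}}]
Let $\alpha\in\BB$ be invertible. An \emph{$\alpha$-twisted pivotal structure} is a natural isomorphism $\apiv_x:x^{**}\alpha\to\alpha x$ with $\apiv_\unit=\Id$ and $\apiv_{xy}=(\apiv_x\,y)\circ(x^{**}\apiv_y)$ which satisfies the \emph{twist relation}
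\[
(\alpha\,\widetilde{\ev}_\alpha)\circ(\alpha\,\apiv_{{}^*\!\alpha})\circ(\coev_\alpha\,\alpha)=\Id_\alpha .
\]
Here $\widetilde{\ev}_\alpha:\alpha\,{}^*\!\alpha\to\unit$ is the evaluation of the left dual, and canonical isomorphisms are suppressed.
\end{definition}

\subsection{Foliated string nets}

Bordisms are compact oriented surfaces with collars. The collar direction $\partial_t$ points inwards along the incoming boundary and outwards along the outgoing one. Graphs are finite and embedded. Their edges are smooth up to the ends and have distinct tangent directions at each vertex. They meet the boundary transversely, at univalent vertices.

A colored graph is \emph{admissible} if each component of the surface contains an $\II$-colored edge. A local relation is \emph{admissible} if each component contains a piece of such an edge outside the disk where the relation takes place. A relation applied to an admissible graph in a small enough disk is always admissible, and we use this without comment.

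A \emph{Morse foliation} $F$ on a bordism $\Sigma$ is a cooriented foliation outside a finite set $P$ of interior points. Near each $p\in P$ it is given by the level sets of a function with a nondegenerate critical point at $p$. The boundary is a union of leaves, cooriented by $\partial_t$.

\begin{definition}[{\cite[Definitions 4.3 and 4.4]{HSS}}]\label{def:foliated}
A \emph{progressive net} is a graph whose edges are transverse to the leaves and colored by objects. Its interior vertices outside $P$ are colored by morphisms from the product of the incoming edges to that of the outgoing edges. Each $p\in P$ is a univalent vertex, and the edge there is its \emph{leg}. At an extremum the leg has color $\alpha$ if outgoing and $\alpha^{-1}$ if incoming. At a saddle these colors are exchanged.

Let $X$ be a finite set of colored points in $\partial\Sigma$. The module $\SN^\alpha_\II(\Sigma,F;X)$ is spanned by admissible progressive nets with boundary $X$, modulo isotopy through progressive nets and the admissible relations of three kinds.
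\begin{enumerate}
\item[(P1)] Take nets which agree outside a square foliated by horizontal lines and avoid its vertical sides. A linear combination of them vanishes if the same combination of their evaluations in the square does. The evaluation composes horizontal layers and is invariant under progressive isotopy \cite[Chapter 1]{JS}.
\item[(P2)] A strand passing a singular point on the side opposite to the leg may be moved to the other side. It then crosses the leg at a vertex colored by $\apiv$ or its mate. In both positions the strand turns once, at an evaluation or a coevaluation.
\item[(P3)] A leg leaving a saddle in an outgoing sector may be replaced by a leg in an adjacent incoming sector, which turns into the outgoing one at a vertex colored by $\coev_\alpha$ or $\ev_\alpha^{-1}$.
\end{enumerate}
\end{definition}

For a closed oriented 1-manifold $\Gamma$, the category $\SN_\II(\Gamma)$ has as objects the finite sets of colored points with an $\II$-colored point on each component. Its morphism spaces are the modules of $\Gamma\times[0,1]$, foliated by copies of $\Gamma$. Stacking cylinders makes $\SN^\alpha_\II(\Sigma,F;-)$ a bimodule over the categories of the incoming and outgoing boundaries.

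\subsection{Strictification}

\begin{definition}
A twisted pivotal category is \emph{strict} if it is strict monoidal and the following hold.
\begin{enumerate}
\item $(xy)^*=y^*x^*$, and the duality of $xy$ is obtained by nesting those of $x$ and $y$.
\item $\alpha^*$ is a strict inverse $\alpha^{-1}$ of $\alpha$, and $\ev_{\alpha^k}$ and $\coev_{\alpha^k}$ are identities for all $k\in\mathbb Z$.
\item $x^{**}=\alpha x\alpha^{-1}$ and $\apiv_x=\Id$ for all $x$.
\end{enumerate}
\end{definition}

In this case $x\mapsto x^*$ is a bijection on objects, and $f^{**}=\alpha f\alpha^{-1}$ for every morphism $f$ by naturality of $\apiv$. Conditions 1 and 2 give
\begin{equation}\label{eq:dual}
(\alpha^lx\alpha^{-r})^*=\alpha^rx^*\alpha^{-l},\qquad
\ev_{\alpha^lx\alpha^{-r}}=\alpha^r\ev_x\alpha^{-r},\qquad
\coev_{\alpha^lx\alpha^{-r}}=\alpha^l\coev_x\alpha^{-l}.
\end{equation}

\begin{lemma}\label{lem:strict}
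Every twisted pivotal category is equivalent, together with its twisted pivotal structure, to a strict one.
\end{lemma}

\begin{proof}
Take letters $x$ and $\bar x$ for each object $x$ of $\BB$, and two more letters $a$ and $a^{-1}$. Let $M$ be the monoid of words modulo $aa^{-1}=a^{-1}a=\emptyset$. Realize a reduced word $u$ as a tensor product $|u|$ in $\BB$, sending $x,\bar x,a,a^{-1}$ to $x,x^*,\alpha,\alpha^*$. Cancelling adjacent letters by $\ev_\alpha$ and $\coev_\alpha^{-1}$ gives isomorphisms $|u||u'|\to|uu'|$. They are associative, because the two cancellations in $\alpha\alpha^*\alpha$, and the two in $\alpha^*\alpha\alpha^*$, agree by the snake identities. We obtain a strict monoidal category equivalent to $\BB$, with objects $M$ and morphism spaces $\Hom_\BB(|u|,|u'|)$.

Choose duals as follows. Put $x^*=\bar x$ with its given duality, and $(a^{\pm1})^*=a^{\mp1}$ with identity maps. Put $\bar x^*=axa^{-1}$, transporting the duality of $x^*$ along the isomorphism $\apiv_x\,\alpha^{-1}$. Extend to words by nesting. Then conditions 1 and 2 hold, and $u^{**}=aua^{-1}$ for all $u$, since this is true of letters.

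Transport $\apiv$ to these duals, so that $\apiv_u$ is an automorphism of $au$. By multiplicativity it suffices to show that $\apiv_u=\Id$ for letters $u$. For $x$ this holds by construction. For $a^{-1}$ it is the twist relation, and for $a$ it follows from $\apiv_{aa^{-1}}=\Id$. Finally, the snake identities give $(\ev_x)^{**}=\ev_{x^{**}}$, which is $a\ev_xa^{-1}$ by \eqref{eq:dual}. Naturality of $\apiv$ with respect to $\ev_x$ therefore reads
\[
a\ev_x=(a\ev_x)\circ(\apiv_{\bar x}\,x),
\]
and taking mates gives $\apiv_{\bar x}=\Id$.
\end{proof}

Replace $\II$ by its preimage. Realizing words, and conversely viewing objects as one-letter words, identifies the string net modules of the two categories. Indeed, the two composites change each edge by an isomorphism which is absorbed into its vertices. In the same way $\SN_\II(\Gamma)$ becomes a full subcategory of its strict version, and the inclusion is an equivalence. \emph{From now on $\BB$ is strict.}

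\section{Graphical calculus for surfaces with a vector field}\label{sec:nets}

\begin{definition}
A \emph{field} on a bordism $\Sigma$ is a finite set $P$ of interior points with a continuous nowhere vanishing vector field $v$ on $\Sigma\smallsetminus P$, equal to $\partial_t$ near $\partial\Sigma$. Only the direction of $v$ will matter. We write $k_p(v)\in\mathbb Z$ for its index at $p\in P$, which may be zero.

An \emph{angle} from one nonzero tangent vector to another at the same point is a homotopy class of paths between them through nonzero vectors. We measure angles \emph{clockwise and in full turns}, so two angles between the same vectors differ by an integer. No construction will depend on the metric used to measure them.
\end{definition}

Fields exist, since a generic extension of $\partial_t$ has finitely many zeros.

\subsection{Nets and their relations}

\begin{definition}\label{def:net}
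A \emph{$v$-net} is a graph which has a univalent vertex at each point of $P$ and is colored as follows.
\begin{description}
\item[Edges:] At each point of an edge, every angle $\theta$ from $v$ to one of the two tangent directions is assigned an object $c(\theta)$. This is locally constant along the edge, and
\[
c(\theta+\tfrac12)=c(\theta)^*.
\]
The leg at $p\in P$, directed away from $p$, has color $\alpha^{k_p(v)}$ at every angle.
\item[Vertices:] At an interior vertex outside $P$, of valence $m$, list the angles from $v$ to the outward directions of the half-edges as $\dots<\theta_0<\theta_1<\cdots$, so that $\theta_{i+m}=\theta_i+1$. Put $x_i=c(\theta_i)$. The spaces
\[
\Hom\big((x_{i+1}\cdots x_j)^*,\ x_{j+1}\cdots x_{i+m}\big),\qquad i\le j\le i+m,
\]
are identified by two commuting operations: bending the leftmost output down with $\ev$, and bending the rightmost input up with $\coev$. The vertex is colored by an element of this common space, which is $\End(\unit)$ if $m=0$.
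\end{description}
\end{definition}

So the coloring of an arc is determined by any one of its values. Raising both $i$ and $j$ by $m$ turns a vertex color $f$ into $f^{**}$. At a boundary point we read the color at the angle in $(-\frac14,\frac14)$. Along an isotopy of graphs which fixes $P$ and the boundary points, colors are transported by continuity of the angles.

A \emph{box} is an oriented embedding of $[0,1]^2$ in the interior of $\Sigma\smallsetminus P$, with a continuous angle $\theta$ from $v$ to $\partial_y$. A net is \emph{generic} in the box if it meets the boundary transversely and only along the top and bottom, and its horizontal tangencies are nondegenerate and away from the vertices. Any disk in the interior of $\Sigma\smallsetminus P$ whose boundary is transverse to a net can be parametrized in this way.

Moving from $\partial_y$ within the upper half-plane gives an angle to each upward direction. Thus upward arcs are colored by objects, and vertices by morphisms from their lower to their upper half-edges. The two branches of a cap read $x^*,x$ and those of a cup read $x,x^*$; we color these by $\ev_x$ and $\coev_x$. The result is a progressive diagram, whose evaluation we denote by $\Ev(T)$. Raising $\theta$ by $1$ conjugates everything, including $\Ev(T)$, by $\alpha$.

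A \emph{crossing} is a vertex at which a strand passes straight through a line colored by $\alpha^k$, and whose color is an identity in a box where both run upwards. This does not depend on the box. Indeed, bending the two halves of the $\alpha^k$-line only tensors the color with powers of $\alpha$, and bending all four half-edges dualizes it.

\begin{definition}\label{def:module}
The module $S(\Sigma,v;X)$ is spanned by admissible $v$-nets with boundary $X$, modulo isotopy and the admissible relations of two kinds.
\begin{description}
\item[Skein relations:] $\sum\lambda_iT_i\sim0$ if the $T_i$ agree outside a box, are generic in it, and $\sum\lambda_i\Ev(T_i)=0$.
\item[Slides:] In a disk around $p\in P$, with a square marking a crossing,
\begin{equation}\label{eq:slide}
\begin{tikzpicture}[baseline=-2pt,scale=0.8]
\draw[gray] (0,0) circle (1.2);
\draw[thick] (0,0)--(0,1.2) node[above]{$\alpha^{k_p(v)}$};
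\draw[thick] (-1.2,0) to[out=0,in=180] (0,-0.65) to[out=0,in=180] (1.2,0);
\fill (0,0) circle (2pt) node[right]{$p$};
\end{tikzpicture}
\quad\sim\quad
\begin{tikzpicture}[baseline=-2pt,scale=0.8]
\draw[gray] (0,0) circle (1.2);
\draw[thick] (0,0)--(0,1.2) node[above]{$\alpha^{k_p(v)}$};
\draw[thick] (-1.2,0) to[out=0,in=180] (0,0.65) to[out=0,in=180] (1.2,0);
\fill (0,0) circle (2pt) node[below]{$p$};
\node[draw,thick,fill=white,inner sep=2.5pt] at (0,0.65) {};
\end{tikzpicture}\ .
\end{equation}
\end{description}
\end{definition}

The colors in \eqref{eq:slide} are consistent. With $k=k_p(v)$, following the strand from left to right above $p$ gives an angle smaller by $k$ than following it below $p$. So its color changes at the crossing from $y$ to $y'=\alpha^{-k}y\alpha^k$, and $y\alpha^k=\alpha^ky'$.

By skein relations in small boxes, we may add or erase arcs and circles colored by $\unit$ which meet the net in crossings. Here the free end of such an arc is colored by $\Id_\unit$.

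\begin{lemma}\label{lem:point}
Adding to $P$ a point $p$ at which $v$ is defined does not change $S(\Sigma,v;X)$.
\end{lemma}

\begin{proof}
The leg at $p$ has color $\unit$. Forget that $p$ is special and color it by $\Id_\unit$. This respects the slides at $p$, which become isotopies once the leg is erased. Conversely, move a net off $p$ and add a short leg with a free end. A generic isotopy passes an edge over $p$ finitely many times, and each passage is a slide. The disk of any relation can be shrunk off $p$. So this map is well defined too. The composites only add or erase pieces colored by $\unit$.
\end{proof}

\subsection{Comparison with foliated nets}

Let $F$ be a Morse foliation with singular set $P$, and let $v$ be a field positively transverse to it. Its index is $1$ at extrema and $-1$ at saddles. A progressive net becomes a $v$-net if we assign its colors to the angles which stay on the positive side of the leaves.

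\begin{proposition}\label{prop:compare}
This gives an isomorphism $\SN^\alpha_\II(\Sigma,F;X)\simeq S(\Sigma,v;X)$.
\end{proposition}

\begin{proof}
The legs have the required colors, and (P1) is a skein relation. Skein relations also allow us to smooth every vertex colored by $\ev$ or $\coev$ into a cap or cup. Then (P2) becomes a slide, since $\apiv$ and its mate are identities, and (P3) becomes an isotopy rotating the leg. So the map is well defined.

For the inverse, put a $v$-net in general position with respect to $F$. It has finitely many tangencies with the leaves, all nondegenerate and away from the vertices. Turn them into vertices colored by $\ev$ and $\coev$, as in a box. Along a generic isotopy the resulting net changes by progressive isotopies, except at finitely many moments of three types.
\begin{enumerate}
\item Two tangencies on an edge are created or cancelled. This is a snake identity.
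\item A tangency enters or leaves a vertex outside $P$. This is the bending of Definition \ref{def:net}.
\item The leg at a saddle passes to an adjacent sector, and a tangency enters or leaves the saddle. For a cup this is (P3). For a cap it is (P3) followed by a snake identity.
\end{enumerate}
Nothing happens at an extremum, where the leg starts transversely to the leaves in every direction. So the class of the progressive net is an isotopy invariant.

Now any box can be isotoped to a square foliated by horizontal lines, and the choice of $\theta$ does not affect its skein relations. These are therefore instances of (P1). Likewise any slide can be shrunk and rotated into an instance of (P2). The inverse is thus well defined. One composite is the identity on nets, and the other only trades caps and cups for vertices with the same evaluation.
\end{proof}

In particular, the morphisms of $\SN_\II(\Gamma)$ are nets on $\Gamma\times[0,1]$ for the field $\partial_t$. Stacking them in the collars makes $S(\Sigma,v;-)$ a bimodule, and Proposition \ref{prop:compare} is an isomorphism of bimodules.

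\subsection{Excision}

\begin{proposition}\label{prop:excision}
Let $\Sigma=\Sigma_1\cup_\Gamma\Sigma_2$ be a composite of bordisms, and let $v$ be glued from fields $v_1$ and $v_2$. Gluing nets is an isomorphism
\[
\int^{Y\in\SN_\II(\Gamma)}S(\Sigma_1,v_1;X,Y)\otimes S(\Sigma_2,v_2;Y,Z)\ \simeq\ S(\Sigma,v;X,Z).
\]
\end{proposition}

\begin{proof}
Gluing respects the relations in each piece and turns the coend relations into isotopies. We construct an inverse.

Call a net \emph{good} if each component $\Gamma_j$ of $\Gamma$ is crossed transversely somewhere by an $\II$-colored edge. Cut a good net $T$ along a nearby parallel copy of $\Gamma$ which is transverse to it. This gives an element $\cut(T)$ of the coend. The choice of copy is immaterial, because the part of $T$ between two copies is a morphism of $\SN_\II(\Gamma)$. One copy serves for all nets near $T$, and moving the points on it inserts a morphism on one side and its inverse on the other. Hence $\cut$ is invariant under isotopies through good nets.

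A \emph{drag} of an admissible net $T$ is an ambient isotopy $\psi_t$, with $\psi_0=\Id$ and fixed near $P\cup\partial\Sigma$, together with points $a_j$ on $\II$-colored edges such that $\psi_1T$ crosses $\Gamma_j$ transversely at $\psi_1(a_j)$. Drags exist by admissibility. We claim that $\cut(\psi_1T)$ is independent of the drag.

Two points moving generically in a surface never collide. So, passing through a third drag, it suffices to compare drags $(\psi,a)$ and $(\psi',a')$ with $\psi_t(a_i)\ne\psi'_t(a'_j)$ for all $t,i,j$. By isotopy extension, some $\psi''$ agrees with $\psi$ near the $a_i$ and with $\psi'$ near the $a'_j$. Then $\psi_1\psi_t^{-1}\psi''_t$ is constant near the $a_i$, so it moves $\psi_1T$ to $\psi''_1T$ through good nets. (The colors match, as they extend over the triangle of isotopies $\psi_s\psi_t^{-1}\psi''_t$, $0\le t\le s\le1$.) The same holds for $\psi'$, which proves the claim.

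An isotopy $\psi$ which drags $T$ also drags all nearby nets, so $T\mapsto\cut(\psi_1T)$ is an isotopy invariant. Given an admissible relation in a disk $D$, choose the $a_j$ outside $D$, and end the drag by shrinking the image of $D$ off $\Gamma$. This drag serves for every term, and the relation becomes an admissible relation in $\Sigma_1$ or $\Sigma_2$. So we have a linear map from $S(\Sigma,v;X,Z)$ to the coend. It is inverse to gluing, because a glued net is already good and a drag is an isotopy.
\end{proof}

\section{Changing the vector field}\label{sec:change}

Let $v$ and $w$ be fields on $\Sigma$, for now with the same set $P$. Let $T$ be a $v$-net.

\begin{definition}\label{def:gauge}
A \emph{gauge} for $T$ consists of
\begin{itemize}
\item a finite family $K$ of circles in the interior of $\Sigma\smallsetminus P$, in general position with $T$ and with each other;
\item a continuous angle $h$ from $w$ to $v$ on $\Sigma\smallsetminus(T\cup K)$, which vanishes near $\partial\Sigma$.
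\end{itemize}
We view $T\cup K$ as a $v$-net, with $K$ colored by $\unit$ and crossings at the new vertices.
\end{definition}

Gauges exist. Cover the complement of a thin collar by disks $D_1,\dots,D_s$ in general position. Ask that each disk either misses $P$, or contains a single point of $P$ and a radius from it lying in $T$; in that case slit the disk along the radius. Choose a continuous angle on each of these simply connected sets. At each point use the first disk containing it, and put $h=0$ outside the disks. The circles are the $\partial D_i$.

\subsection{Recoloring a net}

Let $\theta$ be an angle from $v$ to some direction, and let $\theta'$ be an angle from $w$ to the same direction. Then
\[
n=\theta'-\theta-h
\]
is an integer, locally constant off the graph.

\begin{definition}\label{def:recolor}
The \emph{recolored net} $T^h$ has the graph $T\cup K$ and the colors
\begin{equation}\label{eq:recolor}
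c^h(\theta')=\alpha^l\,c(\theta)\,\alpha^{-r},\qquad f^h=\alpha^l\,f\,\alpha^{-r}.
\end{equation}
On an edge, $\theta$ and $\theta'$ are angles to a tangent direction, and $l,r$ are the values of $n$ on its left and right. At a vertex, they are angles to $\partial_y$ in a box, and $l,r$ are the values of $n$ immediately to the left and right of the vertex.
\end{definition}

\begin{lemma}\label{lem:recolor}
\leavevmode
\begin{enumerate}
\item[(a)] $T^h$ is a $w$-net with the same boundary and the same $\II$-colored edges as $T\cup K$.
\item[(b)] In a box where $T\cup K$ is generic, $\Ev(T^h)=\alpha^l\Ev(T\cup K)\,\alpha^{-r}$, where $l,r$ are the values of $n$ along the two vertical sides.
\item[(c)] If $h'$ is a gauge from a third field to $w$ with the same circles, then $(T^h)^{h'}=T^{h+h'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Raising $\theta$ by $1$ conjugates $c(\theta)$ or $f$ by $\alpha$ and lowers $l$ and $r$ by $1$. So \eqref{eq:recolor} does not depend on $\theta$. Reversing an edge raises $\theta$ and $\theta'$ by $\frac12$ and exchanges $l$ with $r$. So $c^h(\theta'+\frac12)=c^h(\theta')^*$ by \eqref{eq:dual}.

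In a box, every strand, vertex, cap or cup $g$ is replaced by $\alpha^lg\alpha^{-r}$, with $l,r$ the values of $n$ on either side of it. For caps and cups this is \eqref{eq:dual} again. The rule respects composition. It also respects tensor products, since the powers of $\alpha$ between neighbors cancel. Hence $f^h$ has the correct source and target, and $f\mapsto f^h$ commutes with bending, so it does not depend on the box. The same observation proves (b).

Go once counterclockwise around $p\in P$, from the left side of the outward leg to its right side. Then $h$ increases by $k_p(w)-k_p(v)$. So $l-r=k_p(w)-k_p(v)$, and the new color of the leg is $\alpha^{k_p(w)}$. Near the boundary we can take $\theta'=\theta$ and $n=0$. Tensoring by powers of $\alpha$ preserves $\II$. This proves (a). Finally, (c) holds because the integers $n$ of the two steps add.
\end{proof}

Where $h$ is continuous across an edge or a vertex, we may take $\theta'=\theta+h$ and $n=0$, so the color is simply carried over.

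\begin{lemma}\label{lem:gauge}
For admissible $T$, the class of $T^h$ in $S(\Sigma,w;X)$ does not depend on the gauge.
\end{lemma}

\begin{proof}
Adding to $K$ a circle across which $h$ is continuous only adds a circle colored by $\unit$ to $T^h$. So we may add circles freely. Passing through a third gauge in general position with both, it suffices to compare gauges $h$ and $h'$ with the same circles. We change $h$ into $h'$ on one small disk at a time.

First take a disk around $p\in P$ which meets the graph only in a segment of the leg. There $h'-h$ is a constant integer $m$. Replacing $h$ by $h'$ on this disk adds to $T^h$ its boundary circle, colored by $\alpha^{\pm m}$ and meeting the leg in a crossing. Slide this circle off $p$. It then bounds an empty disk and evaluates to $\Id_\unit$, since the dualities of $\alpha^{\pm m}$ are identities.

After doing this for all $p$, the two gauges agree near $P\cup\partial\Sigma$. Cover the set where they differ by finitely many small disks missing $P\cup\partial\Sigma$, and replace $h$ by $h'$ on each in turn. In a box slightly larger than the disk, this leaves $l$ and $r$ unchanged. By Lemma \ref{lem:recolor}(b), each step is a skein relation.
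\end{proof}

\subsection{The isomorphisms}

\begin{proposition}\label{prop:change}
For any two fields $v,w$ on $\Sigma$, recoloring defines an isomorphism
\[
\Phi_{v,w}:S(\Sigma,v;X)\to S(\Sigma,w;X).
\]
These satisfy $\Phi_{v,v}=\Id$ and $\Phi_{w,u}\circ\Phi_{v,w}=\Phi_{v,u}$. They commute with transport by diffeomorphisms, with gluing and with disjoint union.
\end{proposition}

\begin{proof}
Suppose first that the fields have the same set $P$. We check that $T\mapsto[T^h]$ respects the relations, choosing a convenient gauge each time by Lemma \ref{lem:gauge}.

Along an isotopy $T_t$, a gauge for $T_{t_0}$ extends continuously to nearby $t$ with the same circles, and the recolored nets form an isotopy. So the class is constant in $t$.

For a relation in a disk $D$, construct a gauge as after Definition \ref{def:gauge}, with $D_1$ slightly larger than $D$ and the other disks missing $D$. It serves for all the terms. For a skein relation, $h$ is continuous on the box, so the diagrams in it are unchanged. For a slide, $h$ jumps in $D$ only across the vertical radius of \eqref{eq:slide}. This radius acquires the color $\alpha^{k_p(w)}$, and the crossing is still colored by an identity. So a slide for $v$ becomes a slide for $w$. Admissibility is preserved by Lemma \ref{lem:recolor}(a).

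Thus $\Phi_{v,w}$ is well defined. Taking $h=0$ gives $\Phi_{v,v}=\Id$, and the composition rule is Lemma \ref{lem:recolor}(c). In particular $\Phi_{w,v}$ is inverse to $\Phi_{v,w}$.

If both fields are defined at a point of $P$, a gauge is continuous near that point. So recoloring commutes with forgetting the point as in Lemma \ref{lem:point}. We may therefore treat arbitrary fields by passing to any common finite set containing their sets $P$. Finally, gauges can be transported by diffeomorphisms, and they can be glued because they vanish near the boundary.
\end{proof}

\section{The oriented categorified TQFT}\label{sec:TQFT}

Recall that $\Bord^{\mathrm{or}}_{12\sim}$ consists of closed oriented 1-manifolds, bordisms, and isotopy classes of diffeomorphisms preserving the orientations and collars. The bicategory $\Bimod^{hop}$ consists of small linear categories, bimodules and their natural transformations. A 1-morphism from $\mathcal C$ to $\mathcal D$ is a linear functor $\mathcal C^{op}\otimes\mathcal D\to\operatorname{Vect}$, and composition is by coends.

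\begin{definition}
Let $\orSN^\alpha_\II(\Sigma;X)$ be the direct sum of the $S(\Sigma,v;X)$ over all fields $v$, modulo $s\sim\Phi_{v,w}(s)$.
\end{definition}

By Proposition \ref{prop:change}, each summand maps isomorphically onto this quotient. Gluing, disjoint union and the actions of the boundary categories descend to it. A diffeomorphism acts on it by transporting the field together with the net.

\begin{lemma}\label{lem:isotopy}
A diffeomorphism $\phi$ of $\Sigma$ which is isotopic to the identity, relative to the collars, acts trivially on $\orSN^\alpha_\II(\Sigma;X)$.
\end{lemma}

\begin{proof}
The fragmentation lemma \cite[Section 2.1]{Ban} says that a diffeomorphism joined to the identity by a compactly supported isotopy is a product of diffeomorphisms supported in disks. Applying it in the interior of $\Sigma$, we may assume that $\phi$ is supported in a disk $D$. Choose a field $v$ with $P\cap D=\emptyset$. The module is spanned by $v$-nets $T$ which miss $D$. The fields $\phi_*v$ and $v$ agree outside $D$, and the zero angle between them extends continuously over $D$, since $D$ is simply connected with connected boundary. This is a gauge $h$ without circles, and $T^h=\phi(T)$.
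\end{proof}

\begin{theorem}\label{thm:main}
Let $\II$ be a tensor ideal in an $\alpha$-twisted pivotal category $\BB$. The assignments $\Gamma\mapsto\SN_\II(\Gamma)$ and $\Sigma\mapsto\orSN^\alpha_\II(\Sigma;-)$ form a symmetric monoidal functor
\[
\orSN^\alpha_\II:\Bord^{\mathrm{or}}_{12\sim}\to\Bimod^{hop}.
\]
For every Morse foliation $F$ on a bordism $\Sigma$, and in particular for that of a Morse function, there is a canonical isomorphism of bimodules
\[
\SN^\alpha_\II(\Sigma,F;-)\simeq\orSN^\alpha_\II(\Sigma;-).
\]
These isomorphisms commute with gluing, disjoint union and diffeomorphisms of foliated bordisms.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:strict} and the paragraph following it, we may assume that $\BB$ is strict. Transport by diffeomorphisms is functorial, and it depends only on isotopy classes by Lemma \ref{lem:isotopy}. Composition of bordisms is preserved by Proposition \ref{prop:excision}. The cylinder goes to the identity bimodule by Proposition \ref{prop:compare}. Disjoint unions go to tensor products, since nets, relations and admissibility are all defined one component at a time. Each of these structure maps takes unions of nets or transports them along a diffeomorphism. The coherence axioms therefore hold already on nets, up to isotopy in the collars.

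Given $F$, choose a positively transverse field $v$ and apply Proposition \ref{prop:compare}. For another such field $w$, the angle from $w$ to $v$ on the positive side of the leaves is a gauge without jumps. It carries each progressive net to itself, so the isomorphism does not depend on $v$. It is the identity on underlying graphs and colors, which gives the stated compatibilities.
\end{proof}

\begin{remark}
The maps which \cite[Section 5.2]{HSS} assigns to births and crossings are instances of $\Phi$. For the birth of a minimum and a saddle, the fields agree outside a disk, which we may assume the net misses. Join the new singular points by an arc colored by $\unit$. The zero angle extends over the disk slit along this arc, so $\Phi$ recolors the arc by $\alpha$ and changes nothing else. A maximum and a saddle are treated alike. For a crossing, the fields agree outside two disks around the saddles and are related by a gauge without jumps. So $\Phi$ fixes every net which meets these disks only in the legs. These are the formulas of \cite{HSS}, and hence the mapping class group representations obtained here are the same as theirs.
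\end{remark}

\end{document}
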